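\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}

\begin{document}
\title{The threshold for single-point blow-up\\ with a non-monotone source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the blow-up set for $u_t=\Delta u+f(u)$ when $f(s)$ is comparable to $s^p$, $p>1$, but need not be monotone. We prove that radially decreasing solutions blow up only at the origin if $f'(s)=o(s^{2p-2})$, in every dimension and for every $p$. The condition is optimal: if $f(s)=s^pg(s^q)$ with $g$ positive, periodic and nonconstant, such solutions can blow up on a ball exactly when $q\ge p-1$. Growth assumptions on $f$ cannot replace it. For every Sobolev subcritical $p$ we construct $f$ with $f(s)/s^p\to1$ such that, in every bounded smooth domain, every nonnegative solution which blows up does so on a set with nonempty interior.
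\end{abstract}

\tableofcontents

\section{Introduction}

We are interested in the set where the solutions to
\begin{equation}\label{eq}
\begin{cases}
u_t-\Delta u=f(u)&\text{in }\Omega\times(0,T)\\
u=0&\text{on }\partial\Omega\times(0,T)\\
u(x,0)=u_0(x)\ge0&\text{in }\Omega
\end{cases}
\end{equation}
become unbounded. Here $\Omega\subseteq\R^n$, and $f(s)$ is positive and comparable to $s^p$ for large $s$, with $p>1$. In the theory of thermal runaway this set is the region where the fuel ignites, see \cite{be}.

For $f(s)=s^p$ it is classical that a radially decreasing solution can blow up only at the origin \cite{w,mw,fm}. We ask whether this follows from the growth of $f$ and, if not, what else is needed. The answer is given by the number
\begin{equation}\label{Lambda}
\Lambda=\limsup_{s\to+\infty}\frac{|f'(s)|}{s^{2p-2}}.
\end{equation}

When $\Lambda=0$, every radially decreasing solution which blows up does so only at the origin. This holds for all $n\ge1$ and $p>1$. We assume neither monotonicity nor convexity of $f$, and nothing on the sign of $u_t$ or on the blow-up rate.

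When $0<\Lambda<+\infty$, the blow-up set of such a solution is a ball of radius
\[R\le C\sqrt\Lambda,\]
and the order $\sqrt\Lambda$ is attained (Theorem \ref{single} and Remark \ref{sharp}). Indeed, consider
\begin{equation}\label{model}
f(s)=s^pg(s^q),\qquad q>0,
\end{equation}
where $g$ is any smooth, positive, periodic and nonconstant function. Then radially decreasing solutions with $R>0$ exist if and only if $q\ge p-1$ (Corollary \ref{dichotomy}). For example, the single-point blow-up theorem is true for
\[u_t-\Delta u=u^p(2+\sin u)\]
if $p>2$, and false if $1<p\le2$.

When $\Lambda=+\infty$, there is in general no localization. For \eqref{model} with $q>p-1$ the radius can be arbitrarily large. If the arithmetic mean of $g$ is large enough compared with its harmonic mean, blow-up can occur in the whole of a ball $\Omega$, up to the Dirichlet boundary, and at the type I rate (Theorem \ref{regional}). Finally, if $(n-2)p<n+2$, there is a source with
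\[\lim_{s\to+\infty}\frac{f(s)}{s^p}=1\]
for which single-point blow-up never occurs. For this source the blow-up set contains a ball, whatever the bounded smooth domain and the initial datum leading to blow-up (Theorem \ref{universal}).

\smallskip

The bound on $R$ comes from the delay $\theta=\int_u^\infty ds/f(s)-(T-t)$ of the solution with respect to the ODE. If $R$ is much larger than $\sqrt\Lambda$, an iteration shows that $\theta$ vanishes to infinite order at $t=T$ on an annulus. This is incompatible with its strict monotonicity in $|x|$.

The examples rest on a fact from homogenization, established by Cesaroni, Dirr and Novaga \cite{cdn} for $u_t=\eps^\alpha\Delta u+g(u/\eps)$, $0\le\alpha<1$. A rapidly oscillating source acts through its arithmetic mean where $\nabla u\ne0$, while a maximum cannot rise faster than the harmonic mean. In our setting the neighbours of a maximum point therefore catch up with it, and the task is to keep this going on a fixed ball until time $T$. We use the cell problem of \cite{cdn}, and we build barriers from correctors as in the perturbed test function method \cite{ev}.

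\smallskip

Single-point blow-up was discovered by Weissler \cite{w}, and was extended to classes of sources by Mueller and Weissler \cite{mw} and by Friedman and McLeod \cite{fm}. Chen and Matano \cite{cm} proved, under a structure condition on $f$, that in one dimension the blow-up set is finite. For subcritical powers, Vel\'azquez \cite{v} showed that the blow-up set of a nonconstant solution in $\R^n$ has locally finite $(n-1)$-dimensional measure. Type I blow-up at the boundary has recently been excluded for all pure powers \cite{fi,t}. Regional and total blow-up were known for weakly superlinear sources such as $s\log^as$, $1<a\le2$, see \cite{l,gv}. A general account is in \cite{qs}.

The blow-up behaviour for general sources is an old open problem, see \cite[Section 5.3]{be} and the introduction of \cite{cs}. In the subcritical range the type I estimate needs only $f(s)/s^p\to1$ \cite{q}, but the known results on the blow-up set need much more. The method of \cite{fm} requires an increasing convex $F$ with $f'F-fF'\ge\eps FF'$, which forces $f$ to be increasing. The recent criterion of Chabi and Souplet \cite[Theorem 3.1]{cs}, used also in \cite{ch}, requires $f/\log f$ to be eventually convex. The blow-up profiles in these papers cover oscillating factors such as $1+a\sin(\log^\nu(2+s))$, $|a|<1$, $0<\nu<1/2$, for which $f$ is still eventually increasing. To our knowledge, for non-monotone sources of power growth there was neither a single-point theorem for all radially decreasing solutions nor a counterexample.

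\smallskip

Section \ref{secnot} fixes the notation and states two known theorems. Section \ref{secest} contains the assumptions on $f$ and bounds on the solution inside the blow-up set. In Section \ref{seccell} we construct correctors and subsolutions. The main results are stated and proved in Section \ref{secmain}, and Section \ref{secopen} collects some remaining questions.

\section{Notation and preliminary results}\label{secnot}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\beta=1/(p-1)$. For a smooth, positive, $1$-periodic function $g$ we set
\[g_a=\int_0^1g(s)\,ds,\qquad g_h=\Big(\int_0^1\frac{ds}{g(s)}\Big)^{-1},\]
and we let $G$ be a periodic function with $G''=g_a-g$. If $g$ is nonconstant then $g_h<g_a$. In \eqref{model} we take the period equal to $1$, which is achieved by multiplying $u$ by a constant.

The domain $\Omega$ is either $\R^n$ or bounded and smooth, and $0\le u_0\in L^\infty(\Omega)$, $u_0\not\equiv0$. We denote by $T$ the maximal existence time for \eqref{eq}, and we set $m(t)=\sup_\Omega u(\cdot,t)$. If $T<+\infty$ then $m(t)\to+\infty$ as $t\to T$. In this case the \emph{blow-up set} consists of the points $x\in\overline\Omega$ such that $u$ is unbounded in every neighbourhood of $(x,T)$. Blow-up is of \emph{type I} if $(T-t)^\beta m(t)$ is bounded.

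We call $u$ a \emph{radial solution} if $\Omega$ is $\R^n$ or a ball centered at $0$, and $u_0$ is a nonincreasing function of $r=|x|$, nonconstant if $\Omega=\R^n$. Then $u_r<0$ for $r,t>0$. If $T<+\infty$, the blow-up set is $\{|x|\le R\}$ for some $R\in[0,+\infty]$, which we call the \emph{blow-up radius}.

To \emph{rescale at level $M$} means to replace $u$ and $f$ with
\[M^{-1}u\big(x_0+M^{-(p-1)/2}x,\ t_0+M^{1-p}t\big)\qquad\text{and}\qquad M^{-p}f(Ms).\]

\begin{theorem}[{\cite[Theorem 2.1]{gk}}]\label{GK}
For $p>1$ and $K>0$ there is $\eps_*=\eps_*(n,p,K)>0$ with the following property. If $|u_t-\Delta u|\le K(1+|u|^p)$ and $|u|\le\eps_*(T-t)^{-\beta}$ in $B_r(x)\times(T-r^2,T)$ for some $r\in(0,1]$, then $x$ is not a blow-up point.
\end{theorem}

\begin{theorem}[{\cite[Theorems 4 and 5]{q}, \cite[Corollary 1.6]{mz}}]\label{liouville}
Let $p>1$, $(n-2)p<n+2$, and let $v\ge0$ be a classical solution to $v_t-\Delta v=v^p$ for $t<0$. If the spatial domain is $\R^n$, then $v$ does not depend on $x$. If it is a half-space and $v=0$ on its boundary, then $v\le C|t|^{-\beta}$.
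\end{theorem}

\section{Assumptions and first estimates}\label{secest}

Our standing assumption is that $f\in C^1([0,+\infty))$, that $f(s)>0$ for $s>0$, and that for some $p>1$ and $K\ge1$
\begin{equation}\label{f}
K^{-1}(s^p-1)\le f(s)\le K(s^p+1)\qquad\text{for all }s\ge0.
\end{equation}
The blow-up time of the ODE $y'=f(y)$ with datum $s$ is
\[H(s)=\int_s^{\infty}\frac{d\sigma}{f(\sigma)}.\]
For $s\ge2$ it is comparable to $s^{1-p}$, with constants depending on $p,K$.

\begin{proposition}\label{basic}
Let $u$ solve \eqref{eq}.
\begin{itemize}
\item[i)] The function $t\mapsto t+H(m(t))$ is nondecreasing and not larger than $T$.
\item[ii)] There is $K_1=K_1(n,p,K)$ such that, if $u(\cdot,t)\ge s\ge2$ in a ball of radius $\varrho$ and $\varrho^2s^{p-1}\ge K_1$, then $T-t\le K_1s^{1-p}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part i) follows by comparison with the ODE. For ii) we use Kaplan's argument \cite{k}. Let $y$ be the mean of $u$ against the first Dirichlet eigenfunction of the ball, whose eigenvalue is $\lambda_1\varrho^{-2}$. Let $K_1=4K\max(\lambda_1,\beta)$. By Jensen's inequality
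\[y'\ge K^{-1}(y^p-1)-\lambda_1\varrho^{-2}y\ge\frac{y^p}{4K}\qquad\text{as long as }y\ge s,\]
and it remains to integrate.
\end{proof}

We next show that, away from the origin, a radial solution has the size of the ODE solution inside its blow-up set. Local bounds of this kind were used for systems in \cite{s}.

\begin{proposition}\label{twosided}
There is $C=C(n,p,K)$ with the following property. If $u$ is a radial solution with blow-up radius $R$, and $0<r_1<r_2<R$, then
\[C^{-1}\le(T-t)^\beta u(x,t)\le C\qquad\text{for $r_1\le|x|\le r_2$ and $t$ close to $T$.}\]
\end{proposition}

\begin{proof}
Set $\tau=T-t$ and $w=\tau^\beta u$. Proposition \ref{basic} ii), applied in $B_{r_1}$, gives $w\le K_1^\beta$ for $|x|\ge r_1$ and $t$ close to $T$.

Fix $\eps\in(0,\eps_*/2]$ with $K\eps^{p-1}\le\beta/4$, and let $L=pKK_1$. For $\tau$ small, at points where $\eps\le w\le K_1^\beta$ we have
\[\tau(w_t-\Delta w)\le-\beta w+Kw^p+K\tau^{\beta+1}\le-\frac{\beta\eps}2+L(w-\eps).\]
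Choose $r_3\in(r_2,R)$, and $\gamma\in(0,\eps]$ such that $\gamma e^{-y}(y/2+1+L)\le\beta\eps/2$ for all $y\in\R$. The function $\bar w=\eps+\gamma e^{-y}$, with $y=(|x|-r_3)/\sqrt\tau$, satisfies
\[\tau(\bar w_t-\Delta\bar w)\ge-\gamma e^{-y}\Big(\frac y2+1\Big)\ge-\frac{\beta\eps}2+L(\bar w-\eps).\]
Moreover $\bar w\ge K_1^\beta$ on $|x|=r_2$ when $\tau$ is small.

Suppose that $w\le\eps$ on $|x|=r_2$ at a time $t_0$ close to $T$. Then $w(\cdot,t_0)\le\eps$ for $|x|\ge r_2$, and the maximum principle gives $w\le\bar w$ there for $t\ge t_0$. Hence $w\le2\eps$ for $|x|\ge r_3$. By Theorem \ref{GK} this implies $R\le r_3$, a contradiction.
\end{proof}

\section{Correctors and subsolutions}\label{seccell}

Throughout this section $g$ is smooth, positive, $1$-periodic and nonconstant.

\subsection{The cell problem}

The results of this subsection are needed only for Theorem \ref{universal}. For $P\ge0$ the cell problem is
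\begin{equation}\label{cell}
P\chi''-c\chi'+g(\chi)=0,\qquad\chi(z+1)=\chi(z)+1,\qquad\chi(0)=0.
\end{equation}

\begin{proposition}\label{cellprop}
For each $P\ge0$ there is a unique pair $(c(P),\chi_P)$ which solves \eqref{cell} with $\chi_P$ increasing. It depends continuously on $P$ with respect to uniform convergence, and tends to $(g_a,\mathrm{id})$ as $P\to+\infty$. Moreover
\[\min g\le c(P)\chi_P'\le\max g,\qquad c(P)\ge c(0)=g_h.\]
\end{proposition}

\begin{proof}
Existence, uniqueness, the value $c(0)$ and the limits of the pair as $P\to0$ and $P\to+\infty$ are contained in \cite[Theorem 4.1]{cdn}. The bounds on $c\chi_P'$ follow by evaluating \eqref{cell} at the extrema of $\chi_P'$. Continuity at $P>0$ then follows from compactness and uniqueness. Finally, dividing \eqref{cell} by $\chi_P'$ and integrating, we get
\[c(P)=\int_0^1\frac{g(\chi_P)}{\chi_P'}\,dz\ge\Big(\int_0^1\frac{\chi_P'}{g(\chi_P)}\,dz\Big)^{-1}=g_h.\qedhere\]
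\end{proof}

We shall let $P=e^\lambda$ vary in space, so we need a version of $\chi_P$ which is smooth in $\lambda$.

\begin{lemma}\label{family}
For every $\nu'>0$ there are $\lambda_0>0$ and a smooth function $\chi(z,\lambda)$ such that $\chi-z$ is $1$-periodic in $z$, $\chi=\chi_0(z)$ for $\lambda\le-\lambda_0$, $\chi=z+e^{-\lambda}G(z)$ for $\lambda\ge\lambda_0$, and
\[\chi_z\ge\frac{\min g}{\max g},\qquad\big|e^\lambda\chi_{zz}-c(e^\lambda)\chi_z+g(\chi)\big|\le\nu'\qquad\text{in }\R^2.\]
\end{lemma}

\begin{proof}
Cover the $\lambda$-axis by two open half-lines and finitely many short open intervals. On the left half-line take the function $\chi_0$, on the right one take $z+e^{-\lambda}G$, and on an interval with center $\log P$ take $\chi_P$. Choose first the half-lines far enough, and then the intervals short enough. By Proposition \ref{cellprop}, which also bounds $P\chi_P''$, each of these functions is then as close to $\chi_{e^\lambda}$ as we wish on its interval, and solves the equation up to an arbitrarily small error. Each satisfies the bound on $\chi_z$. We glue them by a partition of unity in $\lambda$. The error stays small, since the equation is linear in the derivatives, contains no derivative in $\lambda$, and $g$ is Lipschitz.
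\end{proof}

\subsection{Subsolutions which blow up on a ball}\label{secsub}

Here $f$ is given by \eqref{model} with $q\ge p-1$, and is extended by $0$ for $s<0$. After a dilation of $x$ and $t$ we may assume $g_a=1$. An integration by parts gives $H(s)\sim\beta s^{1-p}/g_h$, that is
\begin{equation}\label{bstar}
\lim_{s\to+\infty}sH(s)^\beta=b_*:=(\beta/g_h)^\beta>\beta^\beta.
\end{equation}
By a \emph{profile} we mean a smooth function $W$ on a half-line $(-\infty,y_0]$, $y_0\ge0$, with the following properties: $W'<0$; $W(y_0)=0$; $W=b-\gamma e^y$ for $y\le-1$, where $\gamma>0$ and $0<b<b_*$; and, for some $\delta>0$,
\begin{equation}\label{profile}
W''-\frac y2W'-\beta W+W^p\ge\delta.
\end{equation}

\begin{lemma}\label{profiles}
A profile always exists. There is $K_*=K_*(p)$ such that, if $g_a/g_h>K_*$, there is a profile with $y_0=0$.
\end{lemma}

\begin{proof}
Take $b\in(\beta^\beta,b_*)$ and $W=b-\gamma e^y$. The left-hand side of \eqref{profile} is at least
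\[b^p-\beta b+\gamma e^y\big(y/2-1-pb^{p-1}\big).\]
Since $b^p>\beta b$, this has a positive lower bound for $\gamma$ small.

For the second statement fix a smooth $\omega$ on $(-\infty,0]$ with $\omega'<0$, $\omega=1-e^y$ for $y\le-1$, $\omega(0)=0$ and $\omega''(0)>0$. The function $\omega''-\frac y2\omega'-\beta\omega$ is bounded, and is positive near $0$. Hence $W=b\,\omega$ satisfies \eqref{profile} for a large $b=b(p)$, and $b<b_*$ if $1/g_h>b^{p-1}/\beta$.
\end{proof}

Fix a profile, and $\eta\in(0,b/4)$ such that $2pb^{p-1}\eta+(2\eta)^p\le\delta/2$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,\eta]$ and $\zeta=1$ on $[2\eta,+\infty)$. Let $B(s)=q^{-2}s^{p+2-2q}G(s^q)$. Given $r,S>0$, we set $\tau=S-t$ and
\begin{equation}\label{Psi}
\phi=\tau^{-\beta}\Big[W\Big(\frac{|x|-r}{\sqrt\tau}\Big)-\eta\frac{|x|}r\Big],\qquad
\Psi=\phi+\zeta(\tau^\beta\phi)\frac{B(\phi)}{|\nabla\phi|^2}.
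\end{equation}
The term $\eta|x|/r$ keeps the gradient large enough for the source to average. The condition $q\ge p-1$ is what allows this term to be small on a ball of fixed radius.

\begin{proposition}\label{subsol}
For every $\rho\in(0,1)$ there are $\mu_0,C>0$ with the following property. If $\mu\le\mu_0$ and
\begin{equation}\label{mu}
S\le\mu r^2,\qquad r^2S^{\beta q-1}\le\mu,
\end{equation}
then $\Psi_t-\Delta\Psi\le f(\Psi)$ and $|\Psi-\phi|\le C\mu\tau^{-\beta}$ in
\[Q=\big\{\rho\sqrt\tau\le|x|\le r+y_0\sqrt\tau,\ 0\le t<S\big\}.\]
\end{proposition}

\begin{proof}
Fix a time $t$ and rescale at level $\tau^{-\beta}$, keeping the names of the functions. Put $\eps=\tau^{\beta q}$ and $\tilde r=r/\sqrt\tau$. Since $\beta q\ge1$, \eqref{mu} gives $\tilde r\ge\mu^{-1/2}$ and $\eps\tilde r^2\le\mu$. The functions $f$ and $B$ become $s^pg(s^q/\eps)$ and $\eps^2q^{-2}s^{p+2-2q}G(s^q/\eps)$. Therefore, for $\eta\le s\le b$,
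\[B=O(\eps^2),\qquad B'=O(\eps),\qquad B''=s^p-f(s)+O(\eps).\]
At the chosen time we have $\phi=W(y)-\eta|x|/\tilde r$, where $y=|x|-\tilde r$ and $\rho\le|x|\le2\tilde r$. The derivatives of $\phi$ up to the third order are bounded independently of $\mu$, $r$ and $S$.

Let $A=|\nabla\phi|^{-2}$ and $a=\zeta A$, so that $\Psi=\phi+aB(\phi)$. Since $|\nabla\phi|=|W'|+\eta/\tilde r$, we have $A\ge1/C$ and $\eps A\le\mu/\eta^2$. Moreover
\[|a_t|+|\nabla a|\le CA^{3/2},\qquad|\Delta a|\le CA^2.\]
In particular $|\Psi-\phi|\le C\eps^2A\le C\mu$. As $|f'|\le C/\eps$ on bounded sets, we also get $f(\Psi)=f(\phi)+O(\mu)$. Next,
\begin{align*}
(\partial_t-\Delta)\big(aB(\phi)\big)&=-\zeta B''+aB'(\phi_t-\Delta\phi)-2B'\nabla\phi\cdot\nabla a+B(a_t-\Delta a)\\
&=-\zeta\big(\phi_+^p-f(\phi)\big)+O(\eps A+\eps^2A^2).
\end{align*}
Since $(1-\zeta)(\phi_+^p-f(\phi))\le(2\eta)^p$, it follows that
\[\Psi_t-\Delta\Psi-f(\Psi)\le\phi_t-\Delta\phi-\phi_+^p+(2\eta)^p+C\mu.\]
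Finally, from $W-2\eta\le\phi\le W$ and \eqref{profile},
\begin{align*}
\phi_t-\Delta\phi-\phi_+^p&=\beta\phi+\frac y2W'-W''-\phi_+^p+\frac{n-1}{|x|}\Big(|W'|+\frac\eta{\tilde r}\Big)\\
&\le-\delta+2pb^{p-1}\eta+\frac C{|x|}\Big(e^{|x|-\tilde r}+\frac1{\tilde r}\Big).
\end{align*}
The last term tends to $0$ as $\tilde r\to+\infty$, uniformly for $\rho\le|x|\le\tilde r+y_0$. The choice of $\eta$ concludes the proof.
\end{proof}

\section{The blow-up set}\label{secmain}

\subsection{Case $\Lambda<+\infty$}

\begin{theorem}\label{single}
Assume \eqref{f}, and let the number $\Lambda$ in \eqref{Lambda} be finite. Then every radial solution with $T<+\infty$ has blow-up radius
\[R\le C(n,p,K)\sqrt\Lambda.\]
In particular, if $f'(s)=o(s^{2p-2})$ as $s\to+\infty$, the origin is the only blow-up point.
\end{theorem}

\begin{proof}
Assume $R>0$. Fix $\Lambda'>\Lambda$ and $d>0$ with $5d<R$. It is enough to prove that $d\le C\sqrt{\Lambda'}$. We write $\tau=T-t$, $\tau_i=T-t_i$, and we set $\theta=H(u)-\tau$. Then $\theta_r>0$ and
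\begin{equation}\label{theta}
\theta_t-\Delta\theta=-f'(u)|\nabla\theta|^2.
\end{equation}
By Proposition \ref{twosided} there are $t_0<T$, and constants $A_0,C_1$ depending only on $n,p,K$, such that
\[|\theta|\le A_0\tau,\qquad|f'(u)|\le C_1\Lambda'\tau^{-2}\qquad\text{for }d\le|x|\le5d,\ t\ge t_0.\]

\noindent{\bf Step 1: halving the delay.}
We claim that there is $C_2=C_2(n,p,K)$ with the following property. Let $[a,b]\subseteq[d,5d]$, $t_1\ge t_0$, $A>0$, and $\ell=C_2(\sqrt{\tau_1}+\sqrt{\Lambda'A})$. If $|\theta|\le A\tau$ for $a\le|x|\le b$ and $t\ge t_1$, then
\[|\theta|\le\frac A2\tau\qquad\text{for }a+2\ell\le|x|\le b-2\ell,\ t\ge t_1.\]

Suppose that $\theta(r,t_2)>A\tau_2/2$ for some $r\in[a+2\ell,b-2\ell]$ and $t_2\ge t_1$. By monotonicity the same holds in the closed ball of radius $\ell$ centered at a point $x_0$ with $|x_0|=r+\ell$. Define $t_3$ by $\tau_3=\tau_2/8$, and let
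\[\psi=A\tau_2\Big(\frac12-\frac{2|x-x_0|^2}{\ell^2}\Big)-\frac A4(t-t_2).\]
Then $\psi<\theta$ on the parabolic boundary of $B_\ell(x_0)\times(t_2,t_3]$. At a first contact point, \eqref{theta} would give
\[-\frac A4+\frac{4nA\tau_2}{\ell^2}\ge\theta_t-\Delta\theta\ge-\frac{64C_1\Lambda'}{\tau_2^2}\cdot\frac{16A^2\tau_2^2}{\ell^2},\]
which is false if $C_2$ is large. Hence $\theta(x_0,t_3)\ge A\tau_2/4=2A\tau_3$, against the hypothesis. If $\theta(r,t_2)<-A\tau_2/2$, we argue in the same way with $-\theta$ and $|x_0|=r-\ell$. This proves the claim.

\smallskip
\noindent{\bf Step 2: the delay vanishes to infinite order.}
Assume by contradiction that $d\ge16C_2\sqrt{\Lambda'A_0}$. Given $t_1\ge t_0$, we apply Step 1 with $A=2^{-j}A_0$ for $j=0,\dots,N-1$. At each end the interval loses at most
\[2C_2\big(N\sqrt{\tau_1}+4\sqrt{\Lambda'A_0}\big)\le2C_2N\sqrt{\tau_1}+d/2.\]
We take for $N$ the integer part of $d/(4C_2\sqrt{\tau_1})$, and evaluate at time $t_1$. Since $t_1$ is arbitrary, we obtain
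\[|\theta|\le Ce^{-c/\sqrt\tau}\qquad\text{for }2d\le|x|\le4d,\]
where from now on the positive constants may depend on $u$ and $d$.

Let $U=H^{-1}(\tau)$, so that $U'=f(U)$, and let $w=u-U$. In the same annulus, for $t$ close to $T$, we have $|w|\le C\tau^{-\beta-1}|\theta|$ and $|w_t-\Delta w|\le C\tau^{-2}|w|$. We apply the interior gradient estimate in the cylinders $B_{\sqrt\tau}(x)\times(t-\tau,t]$. It shows that $|\nabla u|=O(\tau^k)$ for every $k$, uniformly for $|x|\in J=[5d/2,7d/2]$. Consequently
\[\theta_t=\theta_{rr}+V\theta_r,\qquad\text{where }V=\frac{n-1}r-f'(u)\theta_r\ \text{ is bounded in }J\times[t_0,T).\]

\noindent{\bf Step 3: conclusion.}
Let $\xi(r)=(d^2/4-(r-3d)^2)^3$. Near the ends of $J$ we have $\xi''\ge\|V\|_\infty|\xi'|$, hence $\xi''-V\xi'\ge-C\xi$ in $J$. The function
\[I(t)=\int_J\theta_r\,\xi\,dr=-\int_J\theta\,\xi'\,dr\]
is positive, and
\[I'=-\int_J(\theta_{rr}+V\theta_r)\xi'\,dr=\int_J\theta_r(\xi''-V\xi')\,dr\ge-CI.\]
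So $I$ stays away from $0$ as $t\to T$. But $I\to0$ by Step 2, a contradiction.
\end{proof}

\subsection{Case $f(s)=s^pg(s^q)$, $q\ge p-1$}

\begin{theorem}\label{regional}
Let $f$ be given by \eqref{model}, with $q\ge p-1$ and $g$ smooth, positive, periodic and nonconstant. There are $\vartheta\in(0,1)$ and $r_0\in(0,+\infty]$, with $r_0=+\infty$ if $q>p-1$, such that the following holds for $0<r<r_0$. Let $u$ be a radial solution with $u_0=M\varphi$, where $\varphi$ is Lipschitz and $\varphi(0)=1$. Assume that either
\begin{itemize}
\item[i)] $B_{2r}\subseteq\Omega$ and $\varphi\ge\vartheta$ in $B_{2r}$, or
\item[ii)] $\Omega=B_r$, $\varphi\equiv1$ and $g_a/g_h>K_*(p)$.
\end{itemize}
Then, for all large $M$, the solution blows up with type I rate, and $u(x,t)\to+\infty$ as $t\to T$ for every $x\in B_r$. In case ii) the blow-up set is therefore $\overline\Omega$.
\end{theorem}

\begin{proof}
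We use the normalization and the notation of Section \ref{secsub}, choosing a profile with $y_0=0$ in case ii). Fix $b<b_1<b_2<b_*$ and set $\vartheta=b_1/b_2$. Below, $M$ is large depending on $r$ and $\varphi$, while the constants depend only on $n,p,q,g$.

\smallskip
\noindent{\bf Step 1: the maximum.}
By Proposition \ref{basic} ii) we have $T\le K_1(\vartheta M)^{1-p}$. Let $h(t)=H(m(t))$. Since $h\le T$, \eqref{bstar} gives
\[b_2\le m(t)h(t)^\beta\le2b_*\qquad\text{for all }t\in[0,T).\]
With $K_2=K_1(b/2)^{1-p}$, the same proposition also yields the implication
\begin{equation}\label{impl}
u(\cdot,t)\ge\frac b2h(t)^{-\beta}\ \text{ in }B_{r/2}\quad\Longrightarrow\quad T-t\le K_2h(t).
\end{equation}
In particular $T\le K_2h(0)$.

Let $t_1\in(0,T)$ be such that
\begin{equation}\label{boot}
T-t\le2K_2h(t)\qquad\text{for }0\le t\le t_1.
\end{equation}
We set $S=t_1+h(t_1)\le T$ and $\tau=S-t$. By Proposition \ref{basic} i) and \eqref{boot}, for $t\le t_1$ we have $h(t)\le\tau\le2K_2h(t)$. Hence
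\[b_2\tau^{-\beta}\le u(0,t)=m(t)\le C\tau^{-\beta}.\]
For $M$ large we also have $|\nabla u_0|\le\tau^{-\beta-1/2}$. The local gradient estimate in $B_{2\sqrt\tau}\times[(t-\tau)_+,t]$ then gives $|\nabla u|\le C\tau^{-\beta-1/2}$ in $B_{\sqrt\tau}$. So there is $\rho\in(0,1)$, independent of $r,\varphi,M,t_1$, such that
\begin{equation}\label{core}
u\ge b_1\tau^{-\beta}\qquad\text{for }|x|\le\rho\sqrt\tau,\ t\le t_1.
\end{equation}

\noindent{\bf Step 2: comparison.}
We apply Proposition \ref{subsol} with this $\rho$, and with $\mu$ so small that $C\mu\le\min(b_1-b,b/8)$. Let $r_0=\sqrt\mu$ if $q=p-1$, and $r_0=+\infty$ otherwise. Since $S\le T\to0$ as $M\to+\infty$, condition \eqref{mu} holds for $M$ large, and $Q\subset B_{2r}\times[0,S)$.

We have $\Psi\le b_1\tau^{-\beta}$ in $Q$. Thus $\Psi\le u$ on the inner boundary of $Q\cap\{t\le t_1\}$, by \eqref{core}. At $t=0$ we have $\Psi\le b_1S^{-\beta}\le\vartheta M\le u_0$. Near the outer boundary $\Psi=\phi<0$. Therefore $u\ge\Psi$ in $Q\cap\{t\le t_1\}$. At time $t_1$ we have $\tau=h(t_1)$, so that, together with \eqref{core},
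\begin{equation}\label{lower}
h(t_1)^\beta u(x,t_1)\ge W\Big(\frac{|x|-r}{\sqrt{h(t_1)}}\Big)-\frac{3b}8\qquad\text{for }x\in B_r.
\end{equation}

\noindent{\bf Step 3: conclusion.}
For $M$ large the right-hand side of \eqref{lower} is at least $b/2$ in $B_{r/2}$. By \eqref{impl} we get $T-t_1\le K_2h(t_1)$, which improves \eqref{boot}. By continuity, \eqref{boot} and \eqref{lower} hold for every $t_1<T$. The first is the type I bound, and the second shows that $u\to+\infty$ in $B_r$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $f$ be given by \eqref{model}, with $g$ smooth, positive, periodic and nonconstant, and let $\Omega$ be a ball or $\R^n$. All radial solutions with $T<+\infty$ blow up only at the origin if and only if $q<p-1$.
\end{corollary}

\begin{proof}
If $q<p-1$ then $f'(s)=O(s^{p+q-1})=o(s^{2p-2})$, and Theorem \ref{single} applies. If $q\ge p-1$, every Lipschitz radial datum $\varphi$ with $\varphi(0)=1$ satisfies i) in Theorem \ref{regional} for $r$ small.
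\end{proof}

\begin{remark}\label{sharp}\upshape
Let $u$ be a radial solution in $\R^n$ for $f(s)=s^pg(s^{p-1})$, with blow-up radius $R>0$. For $k>0$, the function $k^{-\beta}u(x/\sqrt k,t/k)$ solves the equation with source $s^pg(ks^{p-1})$ and has blow-up radius $R\sqrt k$. These sources satisfy \eqref{f} with a common $K$, and $\Lambda=k(p-1)\|g'\|_\infty$. So the order $\sqrt\Lambda$ in Theorem \ref{single} is attained for every $\Lambda\in(0,+\infty)$.
\end{remark}

\subsection{Case $f(s)/s^p\to1$, arbitrary data}

\begin{theorem}\label{universal}
Let $p>1$ and $(n-2)p<n+2$. There is $f\in C^1([0,+\infty))\cap C^\infty((0,+\infty))$, with
\[\frac{s^p}2\le f(s)\le s^p\qquad\text{and}\qquad\lim_{s\to+\infty}\frac{f(s)}{s^p}=1,\]
which has the following property. In every bounded smooth domain of $\R^n$, the blow-up set of every solution to \eqref{eq} with $T<+\infty$ contains an open ball.
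\end{theorem}

The source will alternate between intervals where it equals $s^p$ and intervals where it oscillates. Without symmetry the maximum point may jump, so we do not try to follow it. We show instead that the solution stays flat around the maximum, wherever this is, on a ball whose radius decreases by summable amounts.

In the next three lemmas $u\ge0$ solves the equation in a bounded smooth domain $\Omega$, vanishes on $\partial\Omega$, and is continuous up to the initial time. The constants do not depend on $\Omega$, $u$ or $f$. The first lemma says that an oscillating interval levels the solution with any prescribed accuracy.

\begin{lemma}\label{gate}
Let $g$ be smooth, $1$-periodic and nonconstant, with $1/2\le g\le1$. There are $\gamma\in(0,1/4]$ and $D>0$ such that, for all $R>D$ and $\eta>0$, the following holds for $\eps$ small enough. Assume that $f(s)=s^p$ on $[1/2,1]$ and $f(s)=s^pg(s/\eps)$ on $[1,2]$. Assume also that $B_R\subseteq\Omega$, $m(0)=1$, and
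\[u(x,0)\ge1-\gamma\min(1,|x|^2)\qquad\text{in }B_R.\]
Then $m$ reaches the value $2$, and at the first such time $u\ge2-\eta$ in $B_{R-D}$.
\end{lemma}

\begin{proof}
We may assume $f(s)=s^pg(s/\eps)$ for all $s\ge1$. Let $U'=g_hU^p$, $U(0)=1$, and define $t_2,t_3$ by $U(t_2)=2$, $U(t_3)=3$. As $\eps\to0$ we have $\int_1^sd\sigma/f(\sigma)\to g_h^{-1}\int_1^s\sigma^{-p}d\sigma$. Comparison with the ODE therefore gives $m\le U+o(1)$ on $[0,t_3]$. It remains to prove that, for every small $\nu>0$,
\begin{equation}\label{goal}
u\ge U-C\nu-o(1)\qquad\text{in }B_{R-D}\times[t_2/2,t_3],
\end{equation}
with $C$ independent of $\nu$. Indeed, the first time at which $m=2$ is then arbitrarily close to $t_2$, and the conclusion follows.

\smallskip
\noindent{\bf Step 1: a barrier for the limit problem.}
There is $L=L(p)$ such that
\begin{equation}\label{L}
f(s)\ge V^pg(s/\eps)-\frac L2|V-s|\qquad\text{for }V\in[1,3],\ s\in[0,4].
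\end{equation}
For $s\ge1/2$ this follows from $f(s)\ge s^pg(s/\eps)$, and for $s<1/2$ from $f\ge0$.

Let $\alpha:[0,t_3]\to[0,1]$ be smooth, with $\alpha(0)=1$ and $\alpha=0$ on $[t_2/2,t_3]$. For $0<\nu\le\gamma\le1/4$ and $R>D$ we set
\[\sigma=\frac{|x|^2}{1+|x|^2},\qquad h=\frac{\sigma^2}{\sigma+\nu},\qquad k=(|x|-R+D)_+^4,\]
\[Z=(2\gamma\alpha(t)+\nu)\,h+e^{(L+4n+8)t}(\gamma k+\nu).\]
We have $(\sigma-\nu)_+\le h\le1$ and $\Delta k\le(4n+8)(1+k)$. Since $|\nabla\sigma|^2\le4\sigma$, we also have $|\Delta h|\le C(n)$. It follows that $Z_t-\Delta Z-LZ\ge-C\gamma$ on $[0,t_3]$, with $C$ independent of $R,D,\nu$. We fix $\gamma$ so small that
\begin{equation}\label{Z}
Z_t-\Delta Z-LZ\ge-\frac{g_a-g_h}2,
\end{equation}
and we take $D=(3/\gamma)^{1/4}$. At $x=0$ we have $h=\Delta h=k=\Delta k=0$. So there is $\varrho>0$, independent of $\eps$, such that
\begin{equation}\label{Z0}
Z_t-\Delta Z-LZ\ge\nu\qquad\text{in }B_\varrho\times[0,t_3].
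\end{equation}
Let $\phi=U-Z$. Then $\phi\le u-\nu/2$ on the parabolic boundary of $B_R\times(0,t_3]$, and $\phi\ge U-C\nu$ in $B_{R-D}\times[t_2/2,t_3]$. Moreover $|\nabla\phi|/|x|^3$ extends to a positive $C^2$ function on $\overline{B_R}\times[0,t_3]$.

\smallskip
\noindent{\bf Step 2: the corrected barrier.}
From now on the constants may depend on $R$ and $\nu$, but not on $\eps$. Take $\chi$ from Lemma \ref{family} with $\nu'=3^{-p}\nu/4$, and define
\[\Psi=\eps\chi\Big(\frac\phi\eps,\lambda\Big),\qquad\lambda=\log\frac{|\nabla\phi|^2}{\eps U^p}.\]
Near $x=0$ this equals $\eps\chi_0(\phi/\eps)$, so $\Psi$ is of class $C^2$. We have $\Psi=\phi+O(\eps)$ and
\[\Psi_t-\Delta\Psi=\chi_z(\phi_t-\Delta\phi)-U^pe^\lambda\chi_{zz}+E,\]
\[E=\eps\chi_\lambda(\lambda_t-\Delta\lambda)-\eps\chi_{\lambda\lambda}|\nabla\lambda|^2-2\chi_{z\lambda}\nabla\phi\cdot\nabla\lambda.\]
Here $|\lambda_t|+|x||\nabla\lambda|+|x|^2|\Delta\lambda|\le C$. The derivatives of $\chi$ appearing in $E$ are bounded by $Ce^{-\lambda}\le C\eps|x|^{-6}$, and they vanish unless $|x|^6\ge\eps/C$. Hence, where $E\ne0$,
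\[|E|\le C\eps|x|^{-6}\big(\eps|x|^{-2}+|x|^2\big)\le C\eps^{1/3}.\]

For $\eps$ small, $\Psi<u$ on the parabolic boundary. Suppose that there is a first contact point. Using \eqref{L} with $V=U$, Lemma \ref{family} and $\chi_z\ge1/2$, at that point we find
\begin{align*}
0&\le\Psi_t-\Delta\Psi-f(\Psi)\\
&\le-\chi_z\Big[Z_t-\Delta Z-LZ+\big(c(e^\lambda)-g_h\big)U^p\Big]+\frac\nu4+o(1).
\end{align*}
If $|x|<\varrho$, the bracket is at least $\nu$, by \eqref{Z0} and $c\ge g_h$. If $|x|\ge\varrho$, then $c(e^\lambda)\to g_a$ uniformly as $\eps\to0$. By \eqref{Z} the bracket is again at least $\nu$ for $\eps$ small, provided $\nu\le(g_a-g_h)/3$. In both cases the right-hand side is negative, a contradiction. Thus $u\ge\Psi$, which gives \eqref{goal}.
\end{proof}

We shall use the following standard estimate. Suppose that $\Omega$ satisfies the exterior ball condition with radius $1$, and that $0\le u\le1$ and $|u_t-\Delta u|\le1$ for $-1\le t\le0$. Then
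\begin{equation}\label{grad}
|\nabla u(\cdot,0)|\le C_0=C_0(n).
\end{equation}
The second lemma transfers the flatness of an arbitrary ball to a ball around the next maximum point.

\begin{lemma}\label{transfer}
For $N\ge2$ and $\gamma>0$ there is $D'=D'(N,\gamma)$ such that, for every $R>D'$, the following holds for $\eta$ small enough. Assume that $s^p/2\le f(s)\le s^p$ on $[0,1]$ and $f(s)=s^p$ on $[1,N]$. Assume also that $m(0)\le1$, that \eqref{grad} holds, and that $u(\cdot,0)\ge1-\eta$ in a ball $B_R(x_0)\subseteq\Omega$. Then $m$ reaches the value $N$. If $t_*$ is the first such time and $u(x_1,t_*)=N$, then $B_{R-D'}(x_1)\subseteq\Omega$ and
\[u(x,t_*)\ge N-\gamma\min(1,|x-x_1|^2)\qquad\text{in }B_{R-D'}(x_1).\]
\end{lemma}

\begin{proof}
We may assume $f(s)=s^p$ for all $s\ge1$. Let $V'=V^p$, $V(0)=1$, and define $t_1,t_2$ by $V(t_1)=N$, $V(t_2)=N+1$. We extend $u$ by $0$ outside $\Omega$ and set $z=V-u$. Then $0\le z\le N+1$ for $t\le t_2$. The constants $C,L,D_0$ below depend only on $n,p,N$.

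\smallskip
\noindent{\bf Step 1: a forward estimate.}
We claim that there is $D_0$ such that, if $z(\cdot,0)\le\delta$ in $B_\varrho(y)\subseteq\Omega$ with $\varrho\ge D_0$, then
\begin{equation}\label{forward}
z(y,t)\le C\delta+Ce^{-(\varrho-D_0)^2/(4t)}\qquad\text{for }t_1/2\le t\le t_2.
\end{equation}
We may assume $\delta\le1/(2p)$. Since $f(s)\ge\frac12-\frac p2(1-s)_+$, the function $w=1-\delta+t/4-u$ satisfies $w_t-\Delta w\le pw$ where it is positive. Let $D_0>1$. In any ball $B_{D_0-1}(y')\subseteq B_\varrho(y)$ the maximum principle gives
\[w\le(1+t_2)(D_0-1)^{-2}e^{pt}\big(|x-y'|^2+2nt\big).\]
For $D_0$ large we get $w(y',t)\le t/8$. Set $\varrho'=\varrho-D_0+1$. Then $u\ge1$ in $B_{\varrho'}(y)$ for $t\ge8\delta$, and in this ball
\[z_t-\Delta z=V^p-f(u)\le Lz+C\,\mathbf 1_{\{t<8\delta\}}.\]
Let $I(|x|)$ be the mean of $e^{\omega\cdot x}$ over unit vectors $\omega$. For every $\mu>0$, comparison yields
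\[z\le e^{Lt}\Big(\delta+C\min(t,8\delta)+(N+1)e^{\mu^2t}\frac{I(\mu|x-y|)}{I(\mu\varrho')}\Big).\]
We take $x=y$ and $\mu=\varrho'/(2t)$, and use $I(s)\ge C^{-1}(1+s)^{-n}e^s$. The last term is then at most $C(1+\varrho')^{2n}e^{-\varrho'^2/(4t)}\le Ce^{-(\varrho'-1)^2/(4t)}$. This proves \eqref{forward}.

\smallskip
\noindent{\bf Step 2: a backward estimate.}
Let $\eta\le e^{-R^2/(4t_1)}$. By \eqref{forward},
\[z(x_0,t)\le Ce^{-(R-D_0)^2/(4t)}\qquad\text{for }t_1\le t\le t_2.\]
If $D'$ is large this gives $u(x_0,t_2)>N$, so $t_*$ exists and lies in $[t_1,t_2]$. Since $f(u)\le V'$, we have $u\le e^{t\Delta}u(\cdot,0)+V-1$, where $e^{t\Delta}$ is the heat semigroup of $\R^n$. Therefore
\[\big(e^{t_*\Delta}z(\cdot,0)\big)(x_1)\le z(x_1,t_*)\le z(x_0,t_*)\le Ce^{-(R-D_0)^2/(4t_*)}.\]
Write $D'=2(D_0+D_1+1)$, with $D_1$ to be chosen. For $|y-x_1|\le R-D'/2$, the formula for the heat kernel gives
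\[\int_{B_1(y)}z(x,0)\,dx\le C\exp\Big(\frac{(R-D_0-D_1)^2-(R-D_0)^2}{4t_*}\Big)\le Ce^{-D_1^2/(4t_2)}.\]
By \eqref{grad} we deduce that $z(\cdot,0)\le\delta_1$ in $B_{R-D'/2}(x_1)$, where $\delta_1\to0$ as $D_1\to+\infty$, uniformly in $R$. Since $z(\cdot,0)=1$ outside $\Omega$, this ball lies in $\Omega$ when $D_1$ is large.

\smallskip
\noindent{\bf Step 3: conclusion.}
We apply \eqref{forward} with $\delta=\delta_1$ and $\varrho=D_0+D_1$. It gives $z\le\delta_2$ in $B_{R-D'+1}(x_1)\times[t_1/2,t_2]$, where again $\delta_2\to0$ as $D_1\to+\infty$. For $D_1$ large we have $u\ge1$ there, so that $z_t-\Delta z=V^p-(V-z)^p$. Interior estimates give $|\nabla^2u(\cdot,t_*)|\le C\delta_2$ in $B_{R-D'}(x_1)$. Moreover $\nabla u(x_1,t_*)=0$, and $N-u(\cdot,t_*)\le z(\cdot,t_*)\le\delta_2$ in this ball. The conclusion follows for $D_1$ large.
\end{proof}

The third lemma provides the initial flatness. It is the only place where $p$ has to be subcritical.

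\begin{lemma}\label{start}
Let $(n-2)p<n+2$. For $\gamma,R>0$ there is $N\ge2$ with the following property. Assume that $\Omega$ satisfies the interior and exterior ball conditions with radius $N$, and that $f(s)\le s^p$ on $[0,1]$, with equality on $[1/N,1]$. If $u\le1=u(0,0)$ in $\Omega\times[-N,0]$, then $B_R\subseteq\Omega$ and $u(x,0)\ge1-\gamma\min(1,|x|^2)$ in $B_R$.
\end{lemma}

\begin{proof}
Take counterexamples $u_N$ with $N\to+\infty$. We use \eqref{grad} and parabolic estimates to pass to a subsequence. The domains converge to $\R^n$ or to a half-space, and $u_N$ converges locally uniformly to a solution of $v_t-\Delta v=v^p$, $t\le0$. This solution vanishes on the boundary, and $0\le v\le1=v(0,0)$.

In the first case $v(\cdot,0)\equiv1$ by Theorem \ref{liouville}. Then $u_N(\cdot,0)\to1$ in $C^2_{\rm loc}$, and $\nabla u_N(0,0)=0$. So the conclusion holds for $N$ large, a contradiction.

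In the second case choose coordinates in which the half-space is $\{x_1>0\}$. For $a>0$, the function $w=v(x,t)-v(2a-x_1,x_2,\dots,x_n,t)$ is nonpositive on the boundary of the slab $\{0<x_1<a\}$. It solves $w_t-\Delta w=\kappa w$, where $0\le\kappa\le\min(p,C/|t|)$ by Theorem \ref{liouville}. We compare it with $2e^{-(t-s)/(2a^2)}\cos(x_1/a)$ and let $s\to-\infty$. This gives $w\le0$ for very negative $t$, hence for all $t\le0$. Therefore $v_{x_1}\ge0$. Since $v_{x_1}$ vanishes at the maximum point at time $0$, the strong maximum principle gives $v_{x_1}\equiv0$. Then $v\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
For $j\ge1$ fix a smooth, $1$-periodic, nonconstant $g_j$ with $1-2^{-j}\le g_j\le1$ and $g_j=1$ near the integers. Let $\gamma_j,D_j$ be given by Lemma \ref{gate}. We set
\[E_j=D_j+D'(2,\gamma_j),\qquad R_j=2+\frac{E_j}{1-2^{1-p}}.\]
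Let $N_j$ be given by Lemma \ref{start} for $\gamma_j$ and $R_j$, and let $E_j'=D_j+D'(N_{j+1},\gamma_{j+1})$.

\smallskip
\noindent{\bf Step 1: the levels.}
We choose integers $1=k_1<k_2<\dots$, and we write $j(k)=j$ for $k_j\le k<k_{j+1}$. Starting from $M_0=1$, we define
\[M_k=\begin{cases}2N_jM_{k-1}&\text{if }k=k_j\\4M_{k-1}&\text{otherwise,}\end{cases}\qquad\ell_k=M_k^{-(p-1)/2}.\]
Then $\ell_{k+1}\le2^{1-p}\ell_k$. We take $k_{j+1}$ inductively so large that
\begin{equation}\label{kj}
(E_j'+R_{j+1}+N_{j+1})\,\ell_{k_{j+1}-1}\le\ell_{k_j}.
\end{equation}
In particular $N_j\ell_{k_j}\to0$. With $j=j(k)$, let $d_k=E_j'\ell_k$ if $k=k_{j+1}-1$, and $d_k=E_j\ell_k$ otherwise. By \eqref{kj} and the definition of $R_j$,
\[\sum_{k_j\le k<k_{j+1}}d_k\le(R_j-1)\ell_{k_j}-R_{j+1}\ell_{k_{j+1}}.\]
Summing these inequalities, we obtain
\begin{equation}\label{radii}
r_{j,k}:=R_j\ell_{k_j}-\sum_{k_j\le i<k}d_i\ge\ell_{k_j}\qquad\text{for all }k\ge k_j.
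\end{equation}

\noindent{\bf Step 2: the source.}
With $1/\eps_k\in\N$ to be chosen, we define
\[f(s)=s^pg_{j(k)}\Big(\frac s{\eps_kM_k}\Big)\ \text{ on }[M_k,2M_k],\ k\ge1,\qquad f(s)=s^p\ \text{ elsewhere.}\]
This function has the required regularity, bounds and limit.

Let $u$ be a solution with $T<+\infty$ in a bounded smooth domain. For $M>m(0)$ let $t(M)$ be the first time at which $m=M$. We say that $u$ has property $F_k(r)$ if there is a ball $B_r(x_k)\subseteq\Omega$ in which
\[u(x,t(M_k))\ge M_k\Big(1-\gamma_{j(k)}\min\big(1,|x-x_k|^2/\ell_k^2\big)\Big).\]
Call $k$ admissible if $M_k>m(0)$, $t(M_k)\ge\ell_k^2$, and $\Omega$ satisfies the exterior ball condition with radius $\ell_k$. All large $k$ are admissible. We claim that, given $r>d_k$, for $\eps_k$ small enough
\begin{equation}\label{step}
F_k(r)\ \Longrightarrow\ F_{k+1}(r-d_k)
\end{equation}
for all $\Omega$ and $u$ for which $k$ is admissible.

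Indeed, we rescale at level $M_k$ and apply Lemma \ref{gate}. At time $t(2M_k)$ we obtain $u\ge2M_k(1-\eta)$ in a ball of radius $r-D_{j(k)}\ell_k$, where $\eta$ is as small as we wish if $\eps_k$ is small. Next we rescale at level $2M_k$ and time $t(2M_k)$, where \eqref{grad} holds by admissibility. We apply Lemma \ref{transfer} with $N=M_{k+1}/(2M_k)$ and $\gamma=\gamma_{j(k+1)}$. The unit of length in this rescaling lies between $\ell_{k+1}$ and $\ell_k$, so \eqref{step} follows. The smallness required of $\eps_k$ does not depend on the other $\eps_i$.

We now fix $\eps_k$ such that \eqref{step} holds for the finitely many radii $r=r_{j,k}$, $j\le j(k)$. These exceed $d_k$ by \eqref{radii}. This determines $f$, independently of $\Omega$ and $u$.

\smallskip
\noindent{\bf Step 3: conclusion.}
Given $\Omega$ and $u$, recall that $N_j\ell_{k_j}\to0$ and $t(M_{k_j})\to T$. So for some large $j$ all $k\ge k_j$ are admissible, and Lemma \ref{start} applies to $u$ rescaled at level $M_{k_j}$ around a maximum point at time $t(M_{k_j})$. This gives $F_{k_j}(r_{j,k_j})$. By \eqref{step} and \eqref{radii},
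\[u(\cdot,t(M_k))\ge M_k/2\qquad\text{in }B_{\ell_{k_j}}(x_k),\quad\text{for all }k\ge k_j.\]
If $x_*$ is a limit point of the centers $x_k$, every point of $B_{\ell_{k_j}}(x_*)$ is a blow-up point.
\end{proof}

\section{Open problems}\label{secopen}

\begin{enumerate}
\item Theorem \ref{single} uses the radial monotonicity of the solution. For general data in a bounded domain, we do not know whether $\Lambda=0$ forces the blow-up set to have measure zero.

\item Theorem \ref{regional} concerns large data, and the source in Theorem \ref{universal} is not explicit. For \eqref{model} with $q\ge p-1$ and $p$ subcritical, does every solution which blows up in a bounded domain do so on a set with nonempty interior? For $q=p-1$, which blow-up radii occur?

\item Up to constants, $\Lambda$ is the upper limit of $|f'(s)|H(s)^2$, a quantity which makes sense for any growth. For $f(s)=s\log^as$, $a>1$, it tends to $0$, $1$ or $+\infty$ according as $a>2$, $a=2$ or $a<2$. These are the known cases of single-point, regional and total blow-up \cite{fm,l,gv}. It is natural to ask whether $f'H^2\to0$ implies single-point blow-up of radial solutions without assumption \eqref{f}.
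\end{enumerate}

\end{document}
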